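\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MV}{\mathcal{MV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Luk}{\text{\L}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Algebraic expansions of \L ukasiewicz logic and MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algebraically expandable (AE) classes are defined by sentences asserting that a finite system of equations has a unique solution for all values of its parameters. Campercholi, Casta\~no, D\'iaz Varela and Gispert determined the AE-subclasses of the variety generated by perfect MV-algebras. We treat arbitrary MV-algebras. We classify the defining sentences up to equivalence on MV-chains, and we classify the AE-classes closed under homomorphic images, in both cases by explicit divisibility data. This gives all axiomatic algebraic expansions of \L ukasiewicz logic, among them all the conservative ones. We also show that equivalence of these sentences over the whole variety of MV-algebras is undecidable.
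\end{abstract}

\section{Introduction}

\L ukasiewicz logic \L\ has no connective that halves a truth value, but it can specify one. For each element $x$ of an MV-algebra the system
\[ z\oplus z=x,\qquad z\odot z=0 \]
has at most one solution, and the algebras in which it is always solvable can be expanded by a new operation. A sentence $\forall\bar x\,\exists!\bar z\,\alpha$, with $\alpha$ a finite conjunction of equations, is called an \emph{EFD-sentence}, and a class axiomatized by such sentences is an \emph{AE-class} \cite{CV}.

Campercholi, Casta\~no, D\'iaz Varela and Gispert \cite{CCDG} proved that the AE-subclasses of the algebraic semantics of a logic correspond to its \emph{algebraic expansions}. They computed these classes for Abelian $\ell$-groups and for the variety $\mathsf V(\mathcal P)$ generated by perfect MV-algebras. For $\mathsf V(\mathcal P)$ the lattice is $\mathbf 2\oplus\mathbf 2^\omega$. Apart from two degenerate classes, the only invariant is the set of primes by which infinitesimals can be divided.

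Now $\mathsf V(\mathcal P)$ is one of the smallest subvarieties of the variety $\MV$ of all MV-algebras, and much more can happen outside it. A sentence may demand the constant $1/2$, or forbid it. It may require a division only near a given point. It may also divide by cases: ``$2z=x$ or $2z=x+1$'' defines a function on the chain of rationals with odd denominator, but not on $[0,1]$.

We obtain three results for $\MV$. Theorem \ref{chains} classifies all EFD-sentences up to equivalence on chains. Theorem \ref{hclosed} classifies all AE-classes closed under homomorphic images, and hence all axiomatic and all conservative algebraic expansions of \L. The description for $\mathsf V(\mathcal P)$ is its case of rank one. Theorem \ref{undec} shows that no effective classification can cover equivalence in $\MV$ without restriction. We do not classify the remaining AE-subclasses of proper subvarieties beyond describing their chains. Corollary \ref{which} identifies the subvarieties in which no such classes remain.

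Some extreme cases were known. Finitely generated varieties of MV-algebras fall under the treatment of discriminator varieties in \cite{CV}. Caicedo \cite{Cai} proved that Gerla's Rational \L ukasiewicz logic \cite{Ger} is the largest expansion of \L\ by axiomatic implicit connectives that is complete for $[0,1]$, and \cite{CKM} identifies its algebras as the Beth companion of $\MV$. Abstract characterizations of AE-classes by closure properties are given in \cite{CCV,CC}. Two of our three invariants of a chain, its rank and its rational elements, come from Komori's classification of varieties \cite{Kom} and Gispert's classification of universal classes of chains \cite{Gis}. The reduction to divisibility on linear pieces develops the method of \cite[Section 4]{CCDG}.

Section 2 fixes notation and introduces the invariants. Section 3 classifies EFD-sentences on chains. Section 4 deals with AE-classes, with the expansions of \L, and with undecidability.

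\section{Preliminaries}

We refer to \cite{CDM,Mun} for MV-algebras and rational polyhedra, and to \cite{CCDG} for algebraic expansions. The letter $p$ always denotes a prime.

\subsection{MV-chains and their types}

A \emph{supernatural number} is a formal product $e=\prod_p p^{v_p(e)}$ with $0\le v_p(e)\le\infty$. It is \emph{finite} if it is a positive integer. We write $\infty$ for the one with all exponents infinite, and $H_e$ for the group generated by the fractions $1/k$ with $k\mid e$.

A \emph{chain} is a nontrivial totally ordered MV-algebra $\A$. It is the unit interval of a totally ordered Abelian group $G$ with strong unit $1$, and we pass freely between $\A$ and $G$. The divisible hull $G_\Q$ contains $\Q$ and has a unique monotone homomorphism $\st\colon G_\Q\to\R$ fixing $1$. Conversely, a torsion-free Abelian group with an element $1$ and a homomorphism $\st$ to $\R$ fixing $1$ gives a chain once we order $\ker\st$. The following data do not depend on that order.
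\begin{itemize}\setlength{\itemsep}{0pt}
\item $H:=G\cap\Q$, and $e=e(\A)$ is defined by $H=H_e$.
\item The \emph{rank} is $n$ if $\st G=\frac1n\Z$, and is $n=\infty$ if $\st G$ is dense. Note that $e\mid n$.
\item $N:=G\cap\ker\st$ if $n$ is finite, and $N:=G$ if $n=\infty$.
\item $S(\A):=\{p: N\subseteq pG+H\}$ and $r_p:=\dim_{\mathbb F_p}G/(pG+H)$.
\end{itemize}
Both $H$ and $N$ are pure subgroups of $G$.

The \emph{shape} of the finite chain $\Luk_n=\{0,\frac1n,\dots,1\}$ is $\sh n$. The shape of an infinite chain is the \emph{pair} $\sh{e,n}$, and its \emph{type} is $(e,n,S(\A))$. Shapes of the same kind are ordered by coordinatewise divisibility. We also put $\sh m\le\sh{e,n}$ when $m\mid e$. Adding a direct summand $\Q\xi$ to $G$ changes neither $e$ nor any $r_p$. It preserves the rank if $\st\xi=0$, and makes it infinite otherwise.

\begin{lemma}\label{types}
Let $\A$ be an infinite chain. Put $\rho_p=1$ if $n$ is finite and $p\mid n/e$, and $\rho_p=0$ otherwise.
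\begin{enumerate}
\item $p\in S(\A)$ if and only if $r_p=\rho_p$. If $n$ is finite, then $r_p=\dim N/pN$.
\item $N=pN$ if and only if $p\in S(\A)$ and $v_p(e)=v_p(n)$.
\item Every triple $(e,n,S)$, with $n$ finite or $\infty$, $e\mid n$, and $S$ a set of primes, is a type.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=\infty$ items 1 and 2 are immediate. For finite $n$, the map $\st$ sends $G/(pG+H)$ onto $\st G/(p\st G+H)$, which has dimension $\rho_p$, and the kernel is the image of $N$. Also, $N$ embeds with finite index in the torsion-free group $G/H$, so the two have the same dimension modulo $p$. This gives 1 and 2.

For 3, let $R_S=\Z[1/p:p\in S]$. If $n=\infty$ take $H_e+R_S\sqrt2$. Otherwise take the lexicographic product $\Z\times\Z[1/p:p\nmid n/e]\times R_S$ with unit $(n,e,0)$.
\end{proof}

\subsection{EFD-sentences and polyhedra}

An EFD-sentence $\varphi$ splits into an existence part $E(\varphi)$, preserved by homomorphic images, and a uniqueness part $U(\varphi)$, which consists of quasi-identities. Identities and finite conjunctions of EFD-sentences are equivalent to EFD-sentences. Direct factors of models of $\varphi$ are models of $\varphi$. All models below are MV-algebras.

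\begin{lemma}\label{basic}
Let $\varphi$ be an EFD-sentence.
\begin{enumerate}
\item If $h\colon\A\to\A'$ is a homomorphism, $\A\vDash\varphi$, $\A'\vDash U(\varphi)$, and a subalgebra $\A''$ of $\A'$ satisfies $\varphi$, then $h^{-1}(\A'')\vDash\varphi$.
\item If all chain quotients of $\A$ satisfy $\varphi$, then so does $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In 1, uniqueness in $\A'$ forces $h$ to send the solution in $\A$ to the solution in $\A''$. Item 2 is \cite[Lemma 2.1]{CCDG} applied to $\MV$.
\end{proof}

The theory of ordered $\Q$-vector spaces with a positive constant $1$ is complete. So a set $Z\subseteq\R^l$ defined by a Boolean combination of rational linear inequalities has a well-defined set $Z(G)$ of points in $G^l$, and first-order facts about such sets transfer from $\R$ to $G_\Q$.

By McNaughton's theorem, the solution sets in $[0,1]$ of finite systems of equations are the \emph{rational polyhedra} in the cube, that is, the finite unions of rational polytopes. Each of them is the zero set of a term, and disjoint compact sets can be separated by a term with value $0$ on one and $1$ on the other. Thus, on chains, EFD-sentences are exactly the statements
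\[ \text{the projection $\pi\colon P(G)\to A^r$ is bijective,} \]
where $P\subseteq[0,1]^r\times[0,1]^s$ is a rational polyhedron. We may allow $P\subseteq[0,1]^r\times\R^s$. Indeed, a coordinate $z\in[-L,L]$ can be replaced by the coordinates $((z-j)\vee0)\wedge1$ for integers $-L\le j<L$, whose sum is $z+L$.

\section{EFD-sentences on MV-chains}

\subsection{The pattern of a sentence}

A \emph{cell} is the relative interior of a rational polytope. If $\sigma\subseteq\R^l$ is a cell of dimension $k$, some matrix in $\mathrm{GL}_l(\Z)$ carries its affine hull to $\R^k\times\{c\}$. Let $i_\sigma$ be the least common denominator of $c$. We obtain $h_\sigma\in\frac1{i_\sigma}\Z^l$ and a matrix $\Lambda_\sigma$, whose columns are a basis of the integer vectors parallel to $\sigma$, such that
\[ (\aff\sigma)(G)=h_\sigma+\Lambda_\sigma G^k\ \text{ if } i_\sigma\mid e,\qquad (\aff\sigma)(G)=\emptyset\ \text{ otherwise.} \]
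(The condition $i_\sigma=1$ is Je\v r\'abek's anchoredness \cite{Jer}.) A chain \emph{meets} $\sigma$ if $\sigma(G)\neq\emptyset$.

\begin{lemma}\label{move}
Let $\sigma$ be a cell, $K$ a positive integer and $b$ a rational vector parallel to $\sigma$. For all large $M$, all chains, and all $x\in(\aff\sigma)(G)$, the following hold.
\begin{enumerate}
\item If the rank exceeds $M$, there is $w\in x+K\Lambda_\sigma G^k$ such that $w+\nu b\in\sigma(G_\Q)$ for all $\nu\in G$ with $|\st\nu|<1/M$.
\item If the chain is infinite of finite rank, $\st x\in\overline\sigma$ and $\nu\in N$, there is $w\in x+K\Lambda_\sigma N^k$ with $w,\,w+\nu b\in\sigma(G_\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In 1, the group $\st G$ has a positive element below $1/M$. So $\st w$ can be placed within $O(1/M)$ of a fixed point of $\sigma$, and then $\st(w+\nu b)\in\sigma$.

In 2, let $u$ be an integer vector that is a positive multiple of $q-\st x$ for a rational point $q\in\sigma$. Take a positive $\varepsilon\in N$ bounding $|\nu|$ and all $|x_j-\st x_j|$, and put $w=x+KL\varepsilon u$. A strict inequality defining $\sigma$ either holds at $\st x$, or is an equality there and is improved in the direction $u$. Hence all of them hold at $w$ and $w+\nu b$ for a large integer $L$.
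\end{proof}

Consequently, an infinite chain meets $\sigma$ if and only if $i_\sigma\mid e$ and, when $n$ is finite, $\overline\sigma\cap\frac1n\Z^l\neq\emptyset$. A finite chain embeds in every chain of larger shape. So meeting a cell depends only on the shape, and passes to larger shapes. The counterexamples to a quasi-identity form a finite union of cells, and we recover a fact essentially contained in \cite{Gis}:
\begin{equation}\label{down}
\text{a quasi-identity true in a chain of shape $t$ holds in all chains of shape $\le t$.}
\end{equation}

A \emph{pattern} $(D,S)$ consists of a set $D$ of shapes and a set of primes $S(t)$ for each pair $t\in D$. A chain $\A$ \emph{fits} the pattern if its shape $t$ is in $D$ and, when $\A$ is infinite, $S(t)\subseteq S(\A)$. By Lemma \ref{types}.3, a pattern is determined by the chains that fit it.

For a positive integer $M$, the \emph{$M$-profile} of a chain consists of
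\[ \gcd(e,M),\qquad\{p\mid M: G=pG\},\qquad\{p: v_p(e)<v_p(M),\ G=pG+H\}. \]
A pattern is \emph{finitary} if, for some $M$, all primes in the sets $S(t)$ divide $M$, and whether a chain of rank greater than $M$ fits depends only on its $M$-profile. Every multiple of $M$ then works too.

\begin{proposition}\label{pattern}
The chains satisfying an EFD-sentence $\varphi$ are those that fit a certain finitary pattern.
\end{proposition}

\begin{proof}
Let $P$ be the polyhedron of $\varphi$. Partition $P$ and $[0,1]^r$ into finitely many cells so that $\pi$ maps each cell $\sigma$ of $P$ onto a cell $\tau$. Call $\sigma$ \emph{vertical} if $\pi$ is not injective on it. Otherwise
\[ \pi(h_\sigma+\Lambda_\sigma y)=h_\tau+\Lambda_\tau(c_\sigma+T_\sigma y), \]
with $c_\sigma\in\frac1{i_\sigma}\Z^k$ and $T_\sigma$ a nonsingular integer matrix. Let $K=\prod|\det T_\sigma|$. Choose $M$ divisible by $Ki_\sigma$ for all cells and large enough for Lemma \ref{move} on all cells. Here $b$ is a nonzero integer vector in $\ker\pi$ for vertical cells, and is $0$ for the others.

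Consider a chain $\A$ of one of the following kinds, which leave out only finitely many finite chains.
\begin{enumerate}[(a)]
\item The rank exceeds $M$. Put $G^\circ=G$ and $X_\tau=G^k$.
\item $\A$ is infinite of rank at most $M$. Put $G^\circ=N$ and $X_\tau=\{y\in G^k:h_\tau+\Lambda_\tau\st y\in\overline\tau\}$.
\end{enumerate}
By Lemma \ref{move}, meeting a vertical cell refutes $U(\varphi)$. Moreover, if $\A$ meets $\tau$, each $y\in X_\tau$ is congruent modulo $KG^\circ$ to the parameter of a point of $\tau(G)$. Since $KG^k\subseteq T_\sigma G^k$, we see that $\A\vDash\varphi$ if and only if $\A$ meets no vertical cell and
\begin{itemize}
\item[$(*)$] for each $\tau$ met by $\A$, each $y\in X_\tau$ lies in $c_\sigma+T_\sigma G^k$ for exactly one $\sigma$ over $\tau$ met by $\A$.
\end{itemize}

Let $e_0$ be the least common multiple of the $i_\sigma$ for the cells met. We decompose $G/KG^\circ=V\oplus W$ with $1/e_0\in V$. For $p\mid K$ write $a=v_p(K)$. Recall that in a group of exponent $p^a$ an element of order $p^a$ generates a direct summand.

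In case (a), let the $p$-component of $V$ be $H/p^aH$ if $v_p(e)<v_p(M)$. This group is cyclic of order $p^a$, generated by $1/\gcd(e,M)$. If $v_p(e)\ge v_p(M)$, let the $p$-component be $0$; then $1/e_0\in p^aH$ because $Ke_0\mid M$. The equality $W=pW$ means $G=pG+H$ in the first situation, and $G=pG$ in the second.

In case (b), write $G=\Z g\oplus N$ with $\st g=1/n$, and $1/e=(n/e)g+\nu$. If $p\mid n/e$, then $\nu\notin pN$ by the definition of $e$. Changing $g$ by an element of $N$, we may assume $\nu\in p^aN$ for all other $p\mid K$. Then $\nu$ generates a direct summand of $N/KN$, whose order depends only on $n/e$. Let $W$ be a complement, and let $V$ be generated by $g$ and $\nu$. By Lemma \ref{types}.1, for $p\mid K$ the equality $W=pW$ means $p\in S(\A)$.

In both cases, modulo $KG^\circ$ the set $X_\tau$ has the form $X_\tau'\times W^k$. The coset of $\sigma$ is $(c_\sigma+T_\sigma V^k)\times T_\sigma W^k$, and it intersects $X_\tau$. Thus $(*)$ holds if and only if its analogue in $V$ holds and $T_\sigma W^k=W^k$ for every $\sigma$ met. By the Smith normal form, the last condition says that $W=pW$ for all $p$ in
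\begin{equation}\label{dets}
S(t):=\{p: p\mid\det T_\sigma\text{ for some $\sigma$ met by chains of shape }t\},
\end{equation}
where $t$ is the shape of $\A$. The condition in $V$ depends only on $t$. Each of $G=pG+H$ and $G=pG$ is equivalent to $p\in S(\A)$ together with a condition on $t$. So the models of $\varphi$ are described by a pattern, with $S$ given by \eqref{dets}. In case (a) the cells met and all the conditions depend only on the $M$-profile, so the pattern is finitary.
\end{proof}

\subsection{Admissible patterns}

Given a pattern $(D,S)$, call a shape \emph{bounded} if it lies below a member of $D$. The pattern is \emph{admissible} if it satisfies the following conditions, where $t=\sh{e,n}$ ranges over the pairs in $D$.
\begin{enumerate}[({A}1)]
\item If two members of $D$ of the same kind have a common upper bound in $D$, their meet is in $D$.
\item If $t\le t'=\sh{e',n'}\in D$, then $S(t)\subseteq S(t')$, and $v_p(e')=v_p(e)$ for every $p\in S(t)$ with $v_p(e)<v_p(n)$.
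\item If $m$ is finite, $e\mid m\mid n$, and $v_p(m)\in\{v_p(e),v_p(n)\}$ for all $p\in S(t)$, then $\sh{e,m}\in D$.
\item Every bounded $t'=\sh{e',n}$ with $e\mid e'$ is in $D$, and $S(t')=S(t)$. If $n$ is finite and $\sh n$ is bounded, then $\sh n\in D$.
\item If $\sh m\in D$ and $m\mid e$, then $\sh{m,m}\in D$.
\item If $\sh m,\sh n\in D$ and $m\mid n$, then $t'=\sh{\gcd(e,m),m}\in D$, and no $p\in S(t')$ satisfies $v_p(m)\le v_p(e)<v_p(n)$.
\end{enumerate}

\begin{proposition}\label{admissible}
The pattern of an EFD-sentence $\varphi$ is admissible.
\end{proposition}

\begin{proof}
By \eqref{down}, chains of bounded shape satisfy $U(\varphi)$. An infinite model of $\varphi$ meets no vertical cell, so each solution is a rational affine combination of the parameters. Hence its pure subgroups containing $1$ are models too. Let $G$ be a model of shape $t$.

(A2) The inclusion follows from \eqref{dets}. Suppose $p\in S(t)$ and $v_p(e)$ is smaller than both $v_p(n)$ and $v_p(e')$. Then $G'=G+p^{-1}H$ has shape $\sh{pe,n}\le t'$, so it satisfies $U(\varphi)$. Also $N\subseteq pG+H=pG'$. Take $\sigma$ met by $G$ and $b_0\in\Z^k\setminus p\Z^k$ with $T_\sigma b_0\in p\Z^k$. Put $b=\Lambda_\sigma b_0/p$, so that $\pi b$ is an integer vector. For $\nu\in N$ with $|\st\nu|$ small enough, Lemma \ref{move} gives $w\in\sigma(G)$ with $w+\nu b\in\sigma(G')$. This point lies over $A^r$. By existence in $G$ and uniqueness in $G'$, its coordinates are in $G$, whence $\nu\in pG$. Such elements generate $N$, so $N=pN$, against Lemma \ref{types}.2.

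(A3) If $n=\infty$ put $n'=\infty$. Otherwise put $v_p(n')=v_p(e)$ when $v_p(m)=v_p(n)$, and $v_p(n')=v_p(n)$ for the other primes. Take $G_1,G_2$ of shapes $\sh{e,m},\sh{e,n'}$, with all primes in $S(G_1)$ and $S(G_2)$. Their sum amalgamated over $H_e$ is torsion-free, has shape $t$, and contains $G_1$ as a pure subgroup. Its invariant $r_p$ is $r_p(G_1)+r_p(G_2)$, which equals $\rho_p$ for $p\in S(t)$. So the sum satisfies $\varphi$, and so does $G_1$.

(A4) If $\sh n$ is bounded, then $\Luk_n$ satisfies $U(\varphi)$, and it satisfies $E(\varphi)$ as a quotient of $G$. Now let $t'$ be bounded and let $G'$ have type $(e',n,S(t))$. By (A2), $v_p(e')=v_p(e)$ for $p\in S(t)$. Put $v_p(e'')=v_p(e)$ if $v_p(e)<v_p(e')$, and $v_p(e'')=\infty$ otherwise. The lexicographic product $G'\times H_{e''}$ with unit $(1,1)$ has shape $t$. For $p\in S(t)$ it has the same $r_p$ and $\rho_p$ as $G'$, so it satisfies $\varphi$. Its quotient $G'$ therefore satisfies $\varphi$. Thus $t'\in D$ and $S(t')\subseteq S(t)$, and (A2) gives equality.

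(A5) Let $\st\xi=0$. The group $G\oplus\Q\xi$ has the type of $G$, so its pure subgroups $H\oplus\Q\xi$ and $H$ are models. Apply Lemma \ref{basic}.1 to $\st\colon H\oplus\Q\xi\to H$ and $\Luk_m$.

(A6) By Lemma \ref{basic}.1, $G'=G\cap\st^{-1}(\frac1m\Z)$ is a model. It has shape $t'$ and the same $N$ as $G$. If $v_p(m)\le v_p(e)<v_p(n)$, Lemma \ref{types}.2 gives first $N\ne pN$ and then $p\notin S(G')$.

(A1) By Lemma \ref{basic}.1 it suffices to find two models whose sum has bounded shape and whose intersection has the required shape. For finite chains this is clear. Let $t_i=\sh{e_i,n_i}\in D$ for $i=1,2,3$, with $t_1,t_2\le t_3$. If $n_1=n_2=\infty$, use $H_{e_i}+\Q\sqrt2$ for $i=1,2$.

Otherwise $n_0=\gcd(n_1,n_2)$ is finite. Work in $\Q\oplus\Q\xi$ with $\st\xi=0$, and put $x=1/n_0+\xi$. For $i=1,2$ let $L_i\supseteq\Z+\Z x$ be the group whose localization at $p$ is the sum of $(H_{e_i})_{(p)}$ and
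\[
\begin{cases}
\Z_{(p)}x&\text{if }p\notin S(t_i),\\
\Q\xi&\text{if }p\in S(t_i)\text{ and }v_p(n_0)\le v_p(e_i),\\
\Z_{(p)}\frac{n_0}{n_i}x\ \ (\Q x\text{ if }n_i=\infty)&\text{if }p\in S(t_i)\text{ and }v_p(n_0)>v_p(e_i).
\end{cases}
\]
The shape of $L_i$ is $t_i$ or is obtained from $t_i$ by (A3), and $S(t_i)\subseteq S(L_i)$ by Lemma \ref{types}.1. So $L_i\vDash\varphi$ by (A2). The intersection $L_1\cap L_2$ contains $x$ and has shape $t_1\wedge t_2$.

If $v_p(n_0)\le v_p(e_3)$, then (A2) excludes the third case, so both localizations lie in $(H_{e_3})_{(p)}+\Q\xi$. If $v_p(n_0)>v_p(e_3)$, the second case does not occur, so both lie in $(H_{e_3})_{(p)}+\Q x$. Hence $(L_1+L_2)\cap\Q\subseteq H_{e_3}$, and the shape of $L_1+L_2$ is below $t_3$.
\end{proof}

\subsection{Patterns closed under quotients}

For classes closed under quotients the data become simpler. A \emph{scheme} consists of a set $I$ of positive integers, a set $J\subseteq I\cup\{\infty\}$, and, for each $n\in J$, a supernatural divisor $e_n$ of $n$ and a set of primes $S_n$, subject to the following conditions.
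\begin{enumerate}[({B}1)]
\item If two members of $I$ divide a common member of $I\cup J$, their greatest common divisor is in $I$. Every member of $I$ dividing a member of $J$ is in $J$.
\item If $m,n\in J$ and $m\mid n$, then $e_m\mid e_n$ and $S_m\subseteq S_n$.
\item For $n\in J$, we have $v_p(e_n)=v_p(n)$ for all $p\in S_n$, and $I$ contains every finite $m$ with $e_n\mid m\mid n$.
\item If $I$ is infinite, then $\infty\in J$, $S_\infty=\emptyset$, and each finite divisor of $e_\infty$ divides $e_n$ for all but finitely many $n\in J$.
\end{enumerate}
The \emph{chains of the scheme} are the $\Luk_m$ with $m\in I$, and the infinite chains of rank $n\in J$ such that $e_n\mid e$ and $N=pN$ for all $p\in S_n$. They determine the scheme, by Lemma \ref{types}.

\begin{lemma}\label{toscheme}
Let $\CC$ be the class of chains fitting an admissible pattern. If $\CC$ is closed under ultraproducts, and $\sh{e,n}\in D$ implies $\sh{n,n}\in D$, then $\CC$ is the class of chains of a scheme.
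\end{lemma}

\begin{proof}
Put $I=\{m:\sh m\in D\}$, $J=\{n:\sh{n,n}\in D\}$ and $S_n=S(\sh{n,n})$. For $n\in J$, the set of $e$ with $\sh{e,n}\in D$ is closed under $\gcd$ by (A1). It has a least element $e_n$; for $n=\infty$, take an ultraproduct along a decreasing sequence converging to the infimum. By (A4) this set consists of all $e$ with $e_n\mid e\mid n$, we have $S(\sh{e,n})=S_n$, and $J\subseteq I\cup\{\infty\}$.

Now (A2) and (A3) give (B3), and Lemma \ref{types}.2 shows that $\CC$ has the stated description. Condition (B1) follows from (A1) and (A5). For (B2), apply (A1) to $\sh{e_m,m},\sh{e_n,n}\le\sh{n,n}$, and use (A2).

If $I$ is infinite, an ultraproduct of distinct finite chains in $\CC$ has infinite rank and a least positive element. So $\infty\in J$ and $S_\infty=\emptyset$. If $k\nmid e_n$ for infinitely many $n$, an ultraproduct of chains of those shapes $\sh{e_n,n}$ has infinite rank and omits $1/k$. So $k\nmid e_\infty$.
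\end{proof}

Write $k.z$ for the $k$-fold sum $z\oplus\dots\oplus z$. For a term $u$ define
\[ \delta_{k,u}:=\forall\bar x\,\exists!z\ \bigl(k.z=u(\bar x)\ \text{and}\ z\odot((k-1).z)=0\bigr). \]
The two equations say that $kz=u(\bar x)$ in the group. Hence $\MV\vDash U(\delta_{k,u})$.

\begin{lemma}\label{fromscheme}
Let $\CC$ be the class of chains of a scheme. Among chains, $\CC$ is axiomatized by its identities together with EFD-sentences whose uniqueness parts hold in $\mathsf V(\CC)$. If $\infty\in J$, sentences $\delta_{k,u}$ suffice.
\end{lemma}

\begin{proof}
Given a chain $\B\notin\CC$ of rank $n$, we find such a sentence true in $\CC$ and false in $\B$. Let $a=1/n$ if $n$ is finite, and let $a\in(0,1)$ be irrational otherwise. For a neighbourhood $O$ of $(a,0)$ in $[0,1]^2$, take a term $g(x,y)$ equal to $1$ near $(a,0)$ and to $0$ outside a compact subset of the interior of $O$. Let $\CC_n$ consist of the members of $\CC$ whose rank is a multiple of $n$, including those of infinite rank.

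(i) \emph{If all members of $\CC_n$ contain $1/k$, then $\CC\vDash\delta_{k,k.g}$ for small $O$.} Where $1/k$ exists, the solution is $g\wedge\frac1k$. By (B4), the members of $\CC$ omitting $1/k$ have finitely many ranks. None of these is a multiple of $n$, so $g$ vanishes on those members for small $O$. The sentence fails in $\B$ if $\B$ omits $1/k$.

(ii) \emph{If $N=pN$ in all members of $\CC_n$, then $\CC\vDash\delta_{p,\,y\wedge p.g}$ for small $O$.} Here $I$ is finite by (B4). So, for small $O$, if $g(x,y)\ne0$ in a member of $\CC$, that member is in $\CC_n$ and $y\in N$. The solution is then $g\wedge\frac yp$. The sentence fails in $\B$ if $N\ne pN$ there, since $N$ is generated by its small positive elements.

Suppose $n\in J$. Then $\B$ is infinite, and it omits $1/k$ for some $k\mid e_n$ or has $N\neq pN$ for some $p\in S_n$. By (B2), either (i) or (ii) applies.

Suppose $n\notin J$ and $\infty\in J$. By (B1), $I\subseteq J$ and $J$ has a least multiple $m$ of $n$ under divisibility. By (B3), $e_m\nmid n$. Apply (i) to a finite divisor $k$ of $e_m$ not dividing $n$.

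Finally suppose $n,\infty\notin J$, so that $I$ is finite. By J\'onsson's lemma, each chain in $\mathsf V(\CC)$ has shape below some $\sh m$ with $m\in I$ or some $\sh{m,m}$ with $m\in J$. By \eqref{down}, $\mathsf V(\CC)$ satisfies all quasi-identities of $\CC$. We may assume $\B\in\mathsf V(\CC)$. Then $n\notin I$, for otherwise $\B$ would be infinite and (B1) would give $n\in J$.

Let $R$ be a closed rational interval that is a neighbourhood of $1/n$ in $[0,1]$ and contains no other fraction of denominator at most $\max I$. Let $P$ consist of the graph of $0$ over the closure of $[0,1]\setminus R$, and of one piece for each multiple $m\in I$ of $n$ that is minimal under divisibility. The piece is $R\times\{1/e_m\}$ if $m\in J$, and the point $(1/n,1/m)$ if $m\notin J$.

In the first case $m=\lcm(n,e_m)$ by (B3). In the second, members of $\CC$ with rank divisible by $m$ are finite, by (B1). In either case a piece supplies a solution only if $m$ divides the rank, and in members of $\CC$ it then does so at every point of $R(G)$. By (B1), the rank of a member of $\CC_n$ is divisible by exactly one such $m$, while $n$ is divisible by none. So the sentence of $P$ holds in $\CC$ and fails in $\B$.
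\end{proof}

\subsection{The classification on chains}

Fix a finitary admissible pattern $(D,S)$ with $\sh{\infty,\infty}\notin D$, its class of chains $\CC$, and a chain $\B\notin\CC$ of rank $n$ and shape $t_\B$. Our aim is to separate $\B$ from $\CC$. Choose $M$ witnessing finitarity, with $n\le M$ if $n$ is finite. Call a chain \emph{small} if its rank is at most $M$, and \emph{large} otherwise.

For $\A\in\CC$ let $t(\A)$ be its shape if $\A$ is small, and $\sh{e(\A),\infty}$ if $\A$ is large. In the latter case $G\oplus\Q\xi$ with $\st\xi\neq0$ has the same profile as $G$. Therefore $t(\A)\in D$, and
\begin{equation}\label{large}
G=pG+H\quad\text{if $\A$ is large and }p\in S(t(\A)).
\end{equation}

Given $e$, obtain $e^+$ by raising to $\infty$ every exponent $v_p(e)\ge v_p(M)$. Obtain $e^-$ by lowering these exponents to $v_p(M)$, except for infinite exponents at primes dividing $M$. There are finitely many possible $e^-$, and $\gcd(e',M)\mid e$ implies $e'\mid e^+$.

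If $t=\sh{e,\infty}\in D$, then $t^\pm:=\sh{e^\pm,\infty}\in D$. Indeed, the types $(e,\infty,S(t))$ and $(e^\pm,\infty,S')$ have the same profile, where $S'$ consists of the $p\in S(t)$ with $v_p(e)<v_p(M)$ or $v_p(e)=\infty$. In particular $e^+\neq\infty$, so $M\nmid e$. It follows that \emph{no member of $\CC$ contains $1/(2M)$}.

Let $D^*$ be the set of pairs in $D$ whose rank is at most $M$ or infinite. A \emph{sector} is an upward closed subset of $D^*$ which is closed under the meets in (A1), and which contains every pair of $D$ of infinite rank lying below one of its members.

\begin{lemma}\label{sector}
A sector has finitely many minimal elements, and each of its members lies above exactly one. If $t=\sh{e,m}$ is minimal, then $e$ has finitely many prime factors, and $t\le t'$ for every $t'=\sh{e',\infty}\in D$ with $\gcd(e,M)\mid e'$.
\end{lemma}

\begin{proof}
Each member lies above one that has rank at most $M$ or has the form $\sh{e^-,\infty}$, and there are finitely many of those. Uniqueness follows from closure under meets. For the last claim, $t\le t'^+$. So the sector contains $t'^+$, then $t'$, and then $t\wedge t'$, which must be $t$.
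\end{proof}

We now describe how to build sentences. Fix a rational rectangle $R=[\alpha,\beta]\times[0,\gamma]\subseteq[0,1]^2$ with nonempty interior. If $n$ is finite, let it be a neighbourhood of $c=(1/n,0)$ in the square, in which $c$ is the only point with both denominators at most $M$. If $n=\infty$, let it contain no such point. Place the sides that cut the square at rationals whose reduced denominators are multiples of $2M$. Then no member of $\CC$ has a point on those sides.

A \emph{sheet} is a list $f$ of at most three rational affine functions of $(x,y)$. It \emph{applies} at a point of $R(G)$ if all its values there are in $G$. For finite $n$, its \emph{denominator} $d$ is the least common denominator of $1/n$ and $f(c)$. If $f$ applies somewhere in a small chain, then $d$ divides the rank, as one sees by taking standard parts.

Suppose we are given finitely many sheets and, for finite $n$, finitely many multiples of $n$ called \emph{marks}. They define the sentence whose polyhedron $P\subseteq[0,1]^2\times\R^4$ is the union of:
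\begin{itemize}\setlength{\itemsep}{0pt}
\item the graph of $0$ over the closure of $[0,1]^2\setminus R$;
\item for each sheet $f$, the graph over $R$ of $(x,f)$, padded with zeros and, for finite $n$, composed with an affine automorphism of $\Z^4$ that makes its value at $c$ equal to $(1/d,0,0,0)$;
\item for each mark $l$, the point $(c,1/l,0,0,0)$.
\end{itemize}
The automorphism exists because $\mathrm{SL}_4(\Z)$ is transitive on the elements of order $d$ of $(\Z/d)^4$. It does not affect whether a value lies in $G^4$.

The set $\TT=\{\sh{e,m}\in D^*:n\mid m\}$ is a sector. Let $t=\sh{e,m}$ be minimal in a sector contained in $\TT$. If $e$ is finite, put $\bar e=e$. Otherwise obtain $\bar e$ by replacing the infinite exponents of $e$ by finite ones, so large that $\gcd(e,M)\mid\bar e$, that $\bar e>M$, and that $\bar e\mid e(\B)$ only if $e\mid e(\B)$.

\begin{lemma}\label{residue}
With $t$ as above, let $\A\in\CC$, $t\le t(\A)$, $p\in S(t)$ and $v_p(e)<v_p(m)$. Let $a\le v_p(m)-v_p(e)$ be a positive integer. Let $g\in G$, and assume $\st g\in p^a\st G$ if $\A$ is small. Then $g+j/\bar e\in p^aG$ for exactly one $j$ modulo $p^a$.
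\end{lemma}

\begin{proof}
By (A2), $p\in S(t(\A))$ and $v_p(e(\A))=v_p(\bar e)$. So $1/\bar e$ generates $H/p^aH$, which has order $p^a$ and embeds in $G/p^aG$. It remains to see that $g\in p^aG+H$. For large $\A$ use \eqref{large}. For small $\A$ we have $r_p=1$, so $G/(p^aG+H)$ has order at most $p^a$. It maps onto $\st G/(p^a\st G+H)$, which has order $p^a$. This map is therefore injective, and it kills $g$.
\end{proof}

Put $k_t=1$ if $n=\infty$. For finite $n$, let $k_t=\prod p^{a_p}$ over the $p\in S(t)$ with $v_p(e)<v_p(n)$, where $a_p=v_p(m/n)$ if $m$ is finite and $a_p=M$ otherwise. Let $\psi$ be the sentence with the sheets
\begin{equation}\label{sheets}
\Bigl(\frac1{\bar e},\ \frac{x+j/\bar e}{k_t}\Bigr),\qquad 0\le j<k_t,\quad t\text{ minimal in }\TT.
\end{equation}
Its marks are the numbers $l\le M$ that are minimal under divisibility subject to $n\mid l$ and $\sh l\in D$.

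\begin{lemma}\label{psi}
Let $t=\sh{e,m}$ be minimal in $\TT$.
\begin{enumerate}
\item For finite $n$, the sheets of $t$ have denominator $m$ if $m$ is finite, and denominator greater than $M$ otherwise.
\item Let $\A\in\CC$ be large or infinite. If $t\le t(\A)$, exactly one sheet of $t$ applies at each point of $R(G)$. Otherwise none applies.
\item $\CC\vDash\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The denominator is $d=k_t\lcm(n,\bar e)$. If $e$ is infinite, or if $m=\infty$ and $k_t>1$, then $d>M$. In the other cases $\sh{e,d}\in D$ by (A3), and the claim follows from the minimality of $t$.

2. The first claim follows from Lemma \ref{residue} and the Chinese remainder theorem. If a sheet of $t$ applies, then $\bar e\mid e(\A)$. This gives $t\le t(\A)$, by Lemma \ref{sector} if $\A$ is large and by item 1 if it is small.

3. Let $\A\in\CC$. Only points of $R(G)$ need attention. By (A1), at most one mark divides $e(\A)$. Suppose that a mark $l$ does, and that a sheet of $t$ with denominator $d$ applies at $c$, so that $d\mid e(\A)$. We claim $d=l$, so that the mark and the sheet give the same solution.

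If $\A$ is small and finite, then $d\le M$, so $t=\sh{e,d}$. Otherwise (A5) gives $\sh{l,l}\in\TT$. As $t$ and $\sh{l,l}$ lie below $t(\A)$, we get $t\le\sh{l,l}$, and again $t=\sh{e,d}$. Now $\sh d\in D$ by (A4), $l\mid d$ by (A1), and $\sh{\gcd(e,l),l}\in\TT$ by (A6). The minimality of $t$ yields $d=l$.

Assume $R(G)\neq\emptyset$. If $\A$ is small and finite, then $R(G)=\{c\}$ and some mark divides $e(\A)$. Otherwise $t(\A)\in\TT$, and exactly one sheet applies at each point. In both cases there is exactly one solution.
\end{proof}

\begin{lemma}\label{separate}
Some EFD-sentence holds in $\CC$ and fails in $\B$.
\end{lemma}

\begin{proof}
\emph{Case 1: $t_\B$ is not bounded.} According as $t_\B$ is $\sh n$, or $\sh{e,n}$ with $n$ finite, or $\sh{e,\infty}$, let $\sigma$ be
\[ \{c\},\qquad(\alpha,1/n)\times\{1/e\},\qquad(\alpha,\beta)\times\{1/\gcd(e,M)\}. \]
Then $\B$ meets $\sigma$. No $\A\in\CC$ does, since that would put $t_\B$ below $t(\A)$ or $t(\A)^+$. Take a term $g$ with zero set $\overline\sigma\setminus\sigma$. The union of $[0,1]^2\times\{0\}$ and the graph of $g$ over $\overline\sigma$ defines a sentence that holds in exactly the chains not meeting $\sigma$.

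\emph{Case 2: $t_\B$ is bounded but not in $D$.} Take a point of $\B$ in the interior of $R$ relative to the square, different from $c$ if $\B$ is infinite. Suppose $\psi$ has a solution there. If it comes from a mark, then $\B=\Luk_n$ and the mark is $n$, so $t_\B\in D$. If it comes from a sheet, then Lemma \ref{psi}.1 and the choice of $\bar e$ show that the sheet belongs to some $\sh{e,n}$ with $e\mid e(\B)$. Then $t_\B\in D$ by (A4). Hence $\B\nvDash\psi$.

\emph{Case 3: $t_\B\in D$.} Then $\B$ is infinite and there is $p\in S(t_\B)\setminus S(\B)$. Let $t_1=\sh{e_1,n}$ be the minimal element of $\TT$ below $t_\B$. By (A4), $p\in S(t_1)$. As $k_{t_1}=1$, there is a single sheet for $t_1$. We replace it by new sheets, keeping the sentence true in $\CC$.

If $v_p(e_1)<v_p(n)$, use the sheets $(1/\bar e_1,\,(y+j/\bar e_1)/p)$ for $0\le j<p$. For finite $n$ they have denominator $n$. By Lemma \ref{residue}, exactly one applies at each point when $t_1\le t(\A)$. So the proof of Lemma \ref{psi} is unaffected.

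If $v_p(e_1)=v_p(n)$, use the sheet $f_0=(1/\bar e_1,\,y/p)$, together with extra sheets to deal with $y\notin pG$. Let
\[ \TT'=\{\sh{e,m}\in D^*: t_1\le\sh{e,m},\ v_p(e)<v_p(m)\}. \]
This is a sector by (A2) and Lemma \ref{sector}, and it is empty if $n=\infty$. For each minimal $t=\sh{e,m}\in\TT'$, put $a=v_p(m/e)$ if $m$ is finite and $a=M$ otherwise. The extra sheets are
\[ \Bigl(\frac1{\bar e},\ \frac{x+j/\bar e}{k_t},\ \frac{y+j'/\bar e}{p^a}\Bigr),\qquad0\le j<k_t,\quad0<j'<p^a,\quad p\nmid j'. \]
Their denominator is $p^ak_t\lcm(n,\bar e)$. It exceeds $M$ if $m=\infty$, and equals $m$ otherwise, by (A3) and minimality in $\TT'$. As before, they can apply in a large or infinite $\A\in\CC$ only if $t\le t(\A)$.

They never apply in a small finite member of $\CC$. Otherwise $m$ would divide its rank, and (A4) would give $\sh m,\sh n\in D$. By (A6), $t'=\sh{\gcd(e,n),n}$ would be in $D$ with $p\notin S(t')$. This contradicts (A2), since $t_1\le t'$.

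Now let $t_1\le t(\A)$ and $(x,y)\in R(G)$. If $t(\A)\notin\TT'$, then $y\in pG$ by Lemma \ref{types}.2 or \eqref{large}, and $f_0$ is the only new sheet that applies. If $t(\A)\in\TT'$, let $t$ be the minimal element of $\TT'$ below it. Lemma \ref{residue} determines unique residues $j$ and $j'$, and $p\mid j'$ if and only if $y\in pG$. So again exactly one new sheet applies. At $c$ it is $f_0$, whose denominator is $n$. The proof of Lemma \ref{psi}.3 therefore still works.

In either subcase, take a point $(x,y)$ of $\B$ in the interior of $R$ relative to the square, with $y\in N\setminus(pG+H)$. The sheets that divide $y$ do not apply there. Neither do the sheets of the other minimal elements of $\TT$, by the proof of Lemma \ref{psi}.2, since $t_\B\in D^*$. So the modified sentence fails in $\B$.
\end{proof}

\begin{theorem}\label{chains}
Assigning to each sentence its pattern gives a bijection between EFD-sentences modulo equivalence on MV-chains and finitary admissible patterns.
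\end{theorem}

\begin{proof}
By Propositions \ref{pattern} and \ref{admissible}, only surjectivity remains. Let $\CC$ be the class of a finitary admissible pattern. Having a given shape of rank at most $M$, having $p\in S(\A)$ for such a shape, and having a given profile are first-order properties of a chain. So a single first-order sentence defines $\CC$ among chains.

Every chain outside $\CC$ fails an EFD-sentence true in $\CC$. If $\sh{\infty,\infty}\notin D$, this is Lemma \ref{separate}. Otherwise every shape is bounded, and it follows from (A4) and Lemmas \ref{toscheme} and \ref{fromscheme}. By compactness, the conjunction of finitely many of these sentences defines $\CC$.
\end{proof}

The proof of Proposition \ref{pattern} is effective, since the sets $X'_\tau$ are finite. Thus equivalence of EFD-sentences on chains can be decided by comparing their patterns.

\section{Algebraic expansions of MV-algebras and their logic}

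\subsection{AE-classes of MV-algebras}

For a scheme $\mathfrak s$, let $\mathcal K(\mathfrak s)$ be the class of MV-algebras all of whose chain quotients are chains of $\mathfrak s$.

\begin{theorem}\label{hclosed}
The map $\mathfrak s\mapsto\mathcal K(\mathfrak s)$ is a bijection from schemes onto the AE-subclasses of $\MV$ closed under homomorphic images. Moreover, $\mathcal K(\mathfrak s)\subseteq\mathcal K(\mathfrak s')$ if and only if $I\subseteq I'$, $J\subseteq J'$, and $e_n'\mid e_n$ and $S_n'\subseteq S_n$ for all $n\in J$.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}.2, an algebra belongs to such an AE-class if and only if all its chain quotients do. The axioms of Lemma \ref{fromscheme} define a class closed under homomorphic images, which is therefore $\mathcal K(\mathfrak s)$.

Conversely, let $\Mod(\Sigma)$ be closed under homomorphic images. Its chains are described by the pattern $(\bigcap D_\varphi,\bigcup S_\varphi)$, where $(D_\varphi,S_\varphi)$ is the pattern of $\varphi\in\Sigma$. This pattern inherits (A1)--(A6). Let $G$ be a model of shape $\sh{e,n}$. If $n=\infty$, an ultrapower of this chain has $[0,1]$ as a quotient. If $n$ is finite, order $G\oplus\Q\xi$ so that $\xi$ is infinitesimal but larger than $N$. This is a model, and its quotient by $N$ has shape $\sh{n,n}$. So Lemma \ref{toscheme} applies. The description of inclusion follows from Lemma \ref{types}.
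\end{proof}

\begin{corollary}\label{which}
Theorem \ref{hclosed} lists all AE-subclasses of a variety $\mathcal V\subseteq\MV$ if and only if every infinite chain in $\mathcal V$ has rank $1$.
\end{corollary}

\begin{proof}
Suppose $\mathcal V$ has an infinite chain of rank divisible by $p$. By \eqref{down} it has one of shape $\sh{1,p}$. This chain satisfies $\exists!z\,(z\in\{0,1/p\})$, and its quotient $\Luk_p$ does not.

Suppose there is no such chain. Then the ranks in $\mathcal V$ are bounded by some $M$. Let $\A\in\mathcal V$ satisfy $\varphi$, and let $\B$ be a chain quotient of $\A$. It suffices to prove $\B\vDash U(\varphi)$, which is clear for $\B=\Luk_1$. Otherwise choose $a\in A$ mapping to $1/m$ if $\B=\Luk_m$, and to a nonzero infinitesimal if $\B$ is infinite. Put $q=1/m$ or $q=0$, respectively.

Take a term $g$ equal to $1$ near $q$ and to $0$ near all other fractions of denominator at most $M$. Then $g(a)$ is Boolean, so setting $g(a)=1$ gives a direct factor $\A'\vDash\varphi$. In every chain quotient of $\A'$, among which is $\B$, we have $\st a=q$. So in $\A'$ the element $a$ generates $\Luk_m$ or Chang's algebra, a chain of the same shape as $\B$. Now use \eqref{down}.
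\end{proof}

The corollary covers the join of $\mathsf V(\mathcal P)$ with any finitely generated variety. For $\mathsf V(\mathcal P)$ itself we have $J\subseteq I\subseteq\{1\}$, with $S_1$ arbitrary when $J=\{1\}$. This is the lattice $\mathbf 2\oplus\mathbf 2^\omega$ of \cite{CCDG}.

\subsection{The algebraic expansions of \L}

The algebraic expansion $\Luk^\Sigma$ adds connectives for the solutions of the sentences in $\Sigma$, axioms saying that they are solutions, and rules expressing uniqueness. By \cite[Theorem 3.2]{CCDG}, there is a morphism $\Luk^{\Sigma'}\to\Luk^\Sigma$ fixing the MV-connectives if and only if $\Mod(\Sigma)\subseteq\Mod(\Sigma')$, and the two logics are equipollent if and only if these classes are equal.

Call an algebraic expansion \emph{axiomatic} if, up to equipollency, it is obtained by adding the solution axioms to an axiomatic extension of \L\ in which the uniqueness rules are already derivable.

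\begin{theorem}\
\begin{enumerate}
\item Up to equipollency, the axiomatic algebraic expansions of \L\ correspond bijectively to schemes. Their order under morphisms is dual to the order in Theorem \ref{hclosed}.
\item An algebraic expansion is conservative over \L\ if and only if it is axiomatic and its scheme has $\infty\in J$. It is then equipollent to $\Luk^\Sigma$ for a set $\Sigma$ of sentences $\delta_{k,u}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The AE-class of an axiomatic expansion is closed under homomorphic images. So 1 follows from Theorem \ref{hclosed} and Lemma \ref{fromscheme}.

The uniqueness rules are in the language of \L. In a conservative expansion they are therefore derivable in \L, and the expansion is axiomatic. If $\infty\notin J$, the ranks are bounded, so a new identity holds. If $\infty\in J$, the class contains $[0,1]$, which generates $\MV$ as a quasivariety, so the expansion is conservative. The last claim comes from Lemma \ref{fromscheme}.
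\end{proof}

For example, take $I=\emptyset$, $J=\{\infty\}$ and $e_\infty=\infty$. With $S_\infty=\emptyset$ we get \L\ with all rational constants. With $S_\infty$ the set of all primes we get Rational \L ukasiewicz logic.

\subsection{Equivalence in the whole variety}

Let $Y$ be a finite connected simplicial complex with three distinguished edges $Y_1,Y_2,Y_3$ forming a cycle. For each $i$, attach a triangle $\Theta_i$ spanned by $Y_i$ and a new vertex $c_i$. Give the old vertices weight $w_v=30$, and give $c_1,c_2,c_3$ the weights $p_1=2$, $p_2=3$, $p_3=5$. The enlarged complex is realized by the rational polyhedron
\[ P_Y=\Bigl\{x\ge0:\ \text{the support of $x$ is a simplex and }\sum_v w_vx_v=1\Bigr\}. \]
It has a retraction $r$ onto $|Y|$ with $r(\Theta_i)=Y_i$. Let $\eta_Y$ be the EFD-sentence $\exists!\bar z\,(\bar z\in P_Y\cup\{0\})$. On chains, every $\eta_Y$ says that $1/2$, $1/3$ and $1/5$ are absent.

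\begin{lemma}\label{maps}
The sentence $\eta_{Y'}$ implies $\eta_Y$ in $\MV$ if and only if there is a continuous map $f\colon|Y|\to|Y'|$ with $f(Y_i)\subseteq Y_i'$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Assume the implication. The algebra of term functions on $P_Y$ fails $\eta_Y$, hence $\eta_{Y'}$. As $P_Y$ is connected, there is a tuple of terms $F$ mapping $P_Y$ into $P_{Y'}$. The denominator of $F(x)$ divides that of $x$. The points whose denominator divides $p_i7^l$ for some $l$ are dense in $\Theta_i$. On the other hand, every rational point of $P_{Y'}\setminus\Theta_i'$ has denominator divisible by some $p_j$ with $j\ne i$. So $F(\Theta_i)\subseteq\Theta_i'$, and we take for $f$ the restriction of $r'F$.

Conversely, let $f$ be given, and let $v_1,\dots,v_l$ be the vertices of $Y'$. The preimages $O_j$ of their open stars under $fr$ cover $P_Y$. Choose terms $g_j$ vanishing on $P_Y\setminus O_j$, with $g_1\vee\dots\vee g_l=1$ on $P_Y$. Let $s=\bigoplus_{v\in Y}x_v$, $s_0=0$ and $s_j=s\wedge(g_1\vee\dots\vee g_j)$. Define
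\[ F_{v_j}=s_j\odot\neg s_{j-1},\qquad F_{c_i}=x_{c_i}. \]
On $P_Y$ we have $\sum_jF_{v_j}=s$, and $F_{v_j}(x)>0$ only if $v_j$ is a vertex of the smallest simplex containing $fr(x)$. Thus $F(P_Y)\subseteq P_{Y'}$, and $F(0)=0$. So $F$ takes nonzero solutions for $\eta_Y$ to nonzero solutions for $\eta_{Y'}$. This is expressed by quasi-identities true in $[0,1]$, and therefore holds throughout $\MV$.
\end{proof}

\begin{theorem}\label{undec}
There is an EFD-sentence $\eta$ such that no algorithm decides whether a given EFD-sentence is equivalent to $\eta$ in $\MV$, even among those equivalent to $\eta$ on chains.
\end{theorem}

\begin{proof}
Let $X$ be a full triangle and $\eta=\eta_X$. A map $|Y|\to|X|$ as in Lemma \ref{maps} always exists. A map $|X|\to|Y|$ exists if and only if the distinguished cycle of $Y$ is null-homotopic.

Fix a finite group presentation with unsolvable word problem \cite{Boo}. Given a word, attach an annulus to the presentation complex by gluing one boundary circle along the word. Triangulate the result so that the other circle is the distinguished cycle. For this complex $Y$, the sentence $\eta_Y$ is equivalent to $\eta$ exactly when the word is trivial.
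\end{proof}

\begin{thebibliography}{99}

\bibitem{Boo} W.~W. Boone. The word problem. \emph{Ann. of Math.} 70:207--265, 1959.

\bibitem{Cai} X.~Caicedo. Implicit operations in MV-algebras and the connectives of \L ukasiewicz logic. In \emph{Algebraic and Proof-theoretic Aspects of Non-classical Logics}, LNCS 4460. Springer, 2007.

\bibitem{CC} M.~Campercholi and D.~Casta\~no. First-order approximations of infinitary AE-sentences. arXiv:2612.11608, 2026.

\bibitem{CCDG} M.~Campercholi, D.~Casta\~no, J.~P. D\'iaz Varela and J.~Gispert. Algebraic expansions of logics and algebras and a case study of Abelian $\ell$-groups and perfect MV-algebras. arXiv:2006.09572, 2020 (numbering refers to this version). Published as: Algebraic expansions of logics, \emph{J. Symb. Log.} 88, 2023.

\bibitem{CV} M.~Campercholi and D.~Vaggione. Algebraically expandable classes. \emph{Algebra Universalis} 61:151--186, 2009.

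\bibitem{CKM} L.~Carai, M.~Kurtzhals and T.~Moraschini. The theory of implicit operations. arXiv:2512.14326, 2025.

\bibitem{CCV} D.~Casta\~no, M.~Campercholi and D.~Vaggione. Preservation theorems for AE-sentences. \emph{J. Symb. Log.} 91:1753--1769, 2026.

\bibitem{CDM} R.~Cignoli, I.~D'Ottaviano and D.~Mundici. \emph{Algebraic Foundations of Many-Valued Reasoning}. Kluwer, 2000.

\bibitem{Ger} B.~Gerla. Rational \L ukasiewicz logic and DMV-algebras. arXiv:1211.5485.

\bibitem{Gis} J.~Gispert. Universal classes of MV-chains with applications to many-valued logics. \emph{Math. Log. Q.} 48, 2002.

\bibitem{Jer} E.~Je\v r\'abek. Admissible rules of \L ukasiewicz logic. \emph{J. Logic Comput.} 20:425--447, 2010.

\bibitem{Kom} Y.~Komori. Super-\L ukasiewicz propositional logics. \emph{Nagoya Math. J.} 84:119--133, 1981.

\bibitem{Mun} D.~Mundici. \emph{Advanced \L ukasiewicz Calculus and MV-algebras}. Springer, 2011.

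\end{thebibliography}

\end{document}
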